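\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\vrp}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\gq}{\mathfrak q}
\newcommand{\go}{\mathfrak o}
\numberwithin{equation}{section}

\begin{document}

\title[Supervaluations and multiplicative congruences]
{Supervaluations and multiplicative congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 13A18, 16Y60; Secondary: 06B23, 20M14}
\keywords{Supertropical semirings, supervaluations, congruences,
Rees quotients, lattices}

\begin{abstract}
Let $v:R\to M$ be an $m$-valuation on a commutative semiring.
Izhakian, Knebusch and Rowen proved that the supervaluations covering
$v$ form, up to equivalence, a complete lattice $\Cov(v)$, and they
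determined this lattice for Krull valuations. We give a short,
self-contained proof of both statements. Once the ghost ideal is
collapsed to a point, a cover of $v$ is just a congruence on the
multiplicative monoid of $R$ which obeys two closure rules. These
rules pass to intersections, and over a field they single out the
subgroups of the unit group of the valuation ring, together with the
congruence having only one class.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section*{Introduction}

A valuation records the size of an element and forgets everything
else. The \textbf{supervaluations} of Izhakian, Knebusch and Rowen
\cite{IKR1} retain more. They are multiplicative maps $\vrp:R\to U$
into a supertropical semiring, from which an $m$-valuation $v:R\to M$
is recovered by projecting $U$ onto its ghost ideal $M$. One says that
$\vrp$ \textbf{covers} $v$. The covers of $v$, taken up to equivalence
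and ordered by dominance, form a poset $\Cov(v)$. The main theorem of
\cite{IKR1} has two parts (loc.\ cit., Proposition~7.5 and
Scholium~8.14).
\begin{enumerate}
\item[(A)] \emph{$\Cov(v)$ is a complete lattice, for every
$m$-valuation $v$ on a commutative semiring.}
\item[(B)] \emph{If $v$ is a Krull valuation with valuation ring
$\go_v$, then $\Cov(v)$ is anti-isomorphic to the lattice of subgroups
of $\go_v^*$ with a new largest element adjoined.}
\end{enumerate}

The proof in \cite{IKR1} works on the targets $U$, and has several
stages. Dominance is converted into maps between targets, called
transmissions (\S5). Quotients of a target by ``MFCE-relations'' are
shown to be supertropical semirings, and they classify the covers
below a given one (\S6, Theorem~7.2). A fiber product of targets
provides suprema and a largest cover (Construction~7.3). This step
gives (A) quickly, but does not tell what the covers are. For (B) the
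largest cover is therefore built in a second way (Example~4.5,
Corollary~5.14), and the MFCE-relations on its target are compared with
orbital relations (\S8). The survey \cite{IKR2} refers to this proof.
The sequel \cite[\S7]{IKR3} makes the largest cover explicit for all
$v$, by passing to the wider category of supertropical monoids and
reflecting back to semirings. Certain intervals of covers in that
category are described by ideals in \cite[\S2]{IK}.

We work on the source $R$ instead. A ghost value of $\vrp$ equals the
corresponding value of $v$, which is known in advance. So nothing is
lost if all ghosts are identified with zero, and what then remains of
$\vrp$ is a congruence on the monoid $(R,\cdot)$. After giving the
definitions in \S\ref{sec:1}, we determine in \S\ref{sec:2} which
congruences occur. Both (A) and (B) are read off in \S\ref{sec:3}, the
latter for any $m$-valuation on a semifield. The argument needs no
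transmissions, no quotients or fiber products of semirings, and no
largest cover to start from. The semiring axioms are checked once, and
no result from the literature is used. In \S\ref{sec:4}, which is not
part of the proof, we recover some further results of \cite{IKR1}.

The tools are old. Collapsing an ideal of a semigroup is due to Rees
\cite{R}. That a semigroup can be rebuilt from an ideal with identity,
the Rees quotient, and a partial homomorphism between them is due to
Clifford \cite{C}, and this idea underlies our construction of covers.
Our rule A2 is the distributivity criterion (Dis) of
\cite[Theorem~1.2]{IKR3} transported to $R$, and we check
distributivity by the same case distinction. The passage from
congruences on a group to subgroups is also used in
\cite[Theorem~8.11]{IKR1}. What we add is the classification of all
covers by congruences on $R$ (Theorem~\ref{thm:class}), and the
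resulting shortcut to (A) and (B).

\section{Covers of an $m$-valuation}\label{sec:1}

The notions in this section are those of \cite{IKR1}. Semirings are
commutative, and have a unit element $1$ and an absorbing zero $0$.

A semiring $M$ is \textbf{bipotent} if $x+y\in\{x,y\}$ for all $x,y$.
Writing $x\le y$ for $x+y=y$ gives a total order with least element
$0$, which is weakly preserved by multiplication. An
\textbf{$m$-valuation} on a semiring $R$ is a multiplicative map $v$
from $R$ to a bipotent semiring $M\ne\{0\}$ with $v(0)=0$, $v(1)=1$
and $v(a+b)\le\max(v(a),v(b))$. We fix such a map $v:R\to M$ for the
whole paper. It need not be surjective, and $M$ need not be
cancellative.

\begin{defn}
A semiring $U$ is \textbf{supertropical} if $e:=1+1$ satisfies $e+e=e$
(so that $e^2=e$), and for all $x,y\in U$
$$ex=ey\ \Rightarrow\ x+y=ex,\qquad\quad
ex\ne ey\ \Rightarrow\ x+y\in\{x,y\}.$$
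We call $ex$ the \textbf{ghost} of $x$, and $eU$ the \textbf{ghost
ideal}. Elements outside $eU$ are \textbf{tangible}.
\end{defn}

Applied to elements of $eU$, the axioms show that $eU$ is a bipotent
semiring with unit element $e$. If $ex<ey$, then $x+y$ has ghost $ey$,
and so cannot be $x$. Therefore
\begin{equation}\label{eq:add}
x+y=\begin{cases} x&\text{if } ex>ey,\\ y&\text{if } ex<ey,\\
ex&\text{if } ex=ey.\end{cases}
\end{equation}

\begin{defn}
A \textbf{cover} of $v$ (a supervaluation covering $v$) is a
multiplicative map $\vrp:R\to U$ to a supertropical semiring with
ghost ideal $M$, such that $\vrp(0)=0$, $\vrp(1)=1$ and
$e\vrp(a)=v(a)$ for all $a\in R$. It \textbf{dominates} a cover $\psi$
of $v$, written $\vrp\ge\psi$, if for all $a,b\in R$
\begin{equation}\label{eq:dom}
\vrp(a)=\vrp(b)\ \Rightarrow\ \psi(a)=\psi(b),\qquad\quad
\vrp(a)\in M\ \Rightarrow\ \psi(a)\in M.
\end{equation}
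Covers which dominate each other are \textbf{equivalent}, and
$\Cov(v)$ is the poset of equivalence classes $[\vrp]$.
\end{defn}

The two implications are axioms D1 and D3 of
\cite[Definition~5.1]{IKR1}; axiom D2 is automatic for covers of the
same $v$. Multiplying by $e$ shows, for any cover $\vrp$, that
\begin{equation}\label{eq:ghost}
\vrp(a)\in M\ \Leftrightarrow\ \vrp(a)=v(a),\qquad\quad
m\vrp(a)=mv(a)\quad(m\in M).
\end{equation}

\section{Collapsing the ghost ideal}\label{sec:2}

By a \textbf{congruence} we mean an equivalence relation $\theta$ on
$R$, written $\equiv$, such that $a\equiv b$ implies $ac\equiv bc$. No
compatibility with addition is asked for. Congruences are ordered by
inclusion, as subsets of $R\times R$.

Given a cover $\vrp$, define $\theta_\vrp$ by
$$a\equiv b\quad\Leftrightarrow\quad \vrp(a)=\vrp(b)
\ \text{ or }\ \vrp(a),\vrp(b)\in M.$$
This is a congruence because $M$ is an ideal of the target. The class
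of $0$ is $\vrp^{-1}(M)$.

\begin{defn}
A congruence is \textbf{admissible} if the following rules hold for
all $a,b\in R$ and $m\in M$.
\begin{alignat*}{2}
&\mathrm{A1}:\quad && a\equiv b,\ \ v(a)\ne v(b)
\quad\Rightarrow\quad a\equiv 0.\\
&\mathrm{A2}:\quad && m<v(a),\ \ mv(b)=v(ab)
\quad\Rightarrow\quad ab\equiv 0.
\end{alignat*}
\end{defn}

\begin{thm}\label{thm:class}
The map $[\vrp]\mapsto\theta_\vrp$ is an anti-isomorphism from
$\Cov(v)$ onto the poset of admissible congruences.
\end{thm}

\begin{proof}
a) \emph{$\theta_\vrp$ is admissible.} If $v(a)\ne v(b)$, then
$\vrp(a)\ne\vrp(b)$, so $a\equiv b$ forces $\vrp(a)\in M$. This is A1.
Under the hypothesis of A2 we have $\vrp(a)=m+\vrp(a)$. Multiplying by
$\vrp(b)$ gives
$$\vrp(ab)=mv(b)+\vrp(ab)=v(ab)+\vrp(ab)=v(ab)\in M.$$

\smallskip
b) \emph{$\vrp\ge\psi$ iff $\theta_\vrp\subset\theta_\psi$.} Clearly
\eqref{eq:dom} implies the inclusion. Conversely, assume the
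inclusion. Comparing the classes of $0$ gives the second implication
in \eqref{eq:dom}. If $\vrp(a)=\vrp(b)$, then $v(a)=v(b)$, and either
$\psi(a)=\psi(b)$ or both these values lie in $M$. In the latter case
they equal $v(a)$ and $v(b)$, so they agree as well.

\smallskip
c) \emph{Every admissible congruence $\theta$ comes from a cover.}
Write $\bar a$ for the class of $a$. In the product monoid
$M\times(R/\theta)$ identify $M$ with the ideal $M\times\{\bar0\}$,
and put
$$\vrp(a):=(v(a),\bar a),\qquad U:=\vrp(R)\cup M,\qquad e:=1_M.$$
Then $U$ is a submonoid with unit element $\vrp(1)$ and absorbing
element $\vrp(0)=0_M$, and $\vrp$ is multiplicative. Multiplication by
$e$ is the projection to the first factor, so $eU=M$ and $e\vrp=v$.
Moreover, $\vrp(a)\in M$ iff $a\equiv0$.

Define an addition on $U$ by \eqref{eq:add}. It is commutative and
extends the addition of $M$. We check the remaining semiring axioms.

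\emph{Associativity.} Let $m=\max(ex,ey,ez)$. If just one of the three
summands has ghost $m$, both bracketings of $x+y+z$ give that summand.
Otherwise both give $m$.

\emph{Zero.} To get $y+0=y$ it suffices to see that $ey=0$ implies
$y\in M$. This is clear unless $y=\vrp(b)$ with $v(b)=0$, and then A2
with $m=0$, $a=1$ gives $b\equiv0$.

\emph{Distributivity.} We compare $(x+y)z$ with $xz+yz$, assuming
$ex\le ey$, and hence $exz\le eyz$. If $ex=ey$, both equal $eyz$. If
$exz<eyz$, both equal $yz$. In the remaining case $ex<ey$ and
$exz=eyz$. The two expressions are then $yz$ and $eyz$, so we need
$yz\in M$. This holds if $y$ or $z$ lies in $M$. Otherwise
$y=\vrp(a)$, $z=\vrp(b)$, and A2 with $m=ex$ gives $ab\equiv0$, that
is, $yz\in M$.

So $U$ is a semiring. By \eqref{eq:add} it has $1+1=e$ and is
supertropical, and $\vrp$ is a cover of $v$. The congruences
$\theta_\vrp$ and $\theta$ have the same class of $0$. For $a$ outside
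this class, A1 shows that $\bar a=\bar b$ iff $\vrp(a)=\vrp(b)$. Hence
$\theta_\vrp=\theta$.

\smallskip
By a) and b) the map is well defined and is an order reversing
embedding. By c) it is onto.
\end{proof}

\section{The lattice $\Cov(v)$}\label{sec:3}

\begin{thm}\label{thm:A}
$\Cov(v)$ is a complete lattice. Its least element is the class of the
cover $v:R\to M$ itself.
\end{thm}

\begin{proof}
The congruence $\theta_v=R\times R$ is admissible, and A1 and A2 are
visibly inherited by arbitrary intersections. So every family of
admissible congruences has an infimum, and hence also a supremum, the
intersection of its upper bounds. Apply Theorem~\ref{thm:class}.
\end{proof}

Now let $R$ be a semifield, i.e., let $R^*:=R\setminus\{0\}$ be a
group. Put $\go_v^*:=v^{-1}(1)$. For a Krull valuation on a field this
is the unit group of the valuation ring.

\begin{thm}\label{thm:B}
If $R$ is a semifield, then $\Cov(v)$ is anti-isomorphic to the
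lattice of subgroups of $\go_v^*$ with a new largest element adjoined.
The new element corresponds to $v$, and a subgroup $H$ corresponds to
the cover
$$\vrp_H:R\to (R^*/H)\ \dot\cup\ M,\qquad
\vrp_H(0)=0,\qquad \vrp_H(a)=aH\quad(a\ne0).$$
\end{thm}

\begin{proof}
A congruence in which a nonzero element is congruent to $0$ is all of
$R\times R$. Any other congruence has $\{0\}$ as a class and restricts
to a congruence on the group $R^*$. These other congruences therefore
correspond, preserving inclusion, to the subgroups $H$ of $R^*$, the
nonzero classes being the cosets of $H$.

Rule A1 says that $v$ is constant on these cosets, i.e., that
$H\subset\go_v^*$. Rule A2 imposes nothing. Indeed, its conclusion is
trivial for $b=0$, while for $b\ne0$ its hypothesis is impossible,
since $v(b)$ is invertible. Now apply Theorem~\ref{thm:class}. Part c)
of its proof yields $\vrp_H$, on writing $aH$ for the pair
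$(v(a),aH)$.
\end{proof}

This completes the proof of (A) and (B).

\section{Initial covers, transmissions, and strong covers}\label{sec:4}

Let $\gq:=v^{-1}(0)$, and let $D$ be the set of all products $ab$ in
$R$ for which some $m\in M$ satisfies $m<v(a)$ and $mv(b)=v(ab)$. Rule
A2 says that $D$ lies in the class of $0$. Taking $m=0$, $a=1$ shows
that $\gq\subset D$, and replacing $b$ by $bc$ shows that
$DR\subset D$. If $M$ is \textbf{cancellative} ($xz=yz$ and $z\ne0$
imply $x=y$), then $D=\gq$.

We first obtain the largest, or \textbf{initial}, cover;
cf.\ \cite[Corollary~5.14]{IKR1} and \cite[\S7]{IKR3}.

\begin{prop}
The largest element of $\Cov(v)$ is represented by
$$\vrp_v:R\to (R\setminus D)\ \dot\cup\ M,\qquad
\vrp_v(a)=\begin{cases}a&\text{if }a\notin D,\\
v(a)&\text{if }a\in D.\end{cases}$$
\end{prop}

\begin{proof}
The relation whose classes are $D$ and the single points outside $D$
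is an admissible congruence. By A2 it is the smallest one. Part c) of
the proof of Theorem~\ref{thm:class} turns it into $\vrp_v$.
\end{proof}

Next we return to the description of dominance by maps and relations
on the target; cf.\ \cite[\S\S5--7]{IKR1}. An \textbf{MFCE-relation}
on $U$ is a congruence $\sim$ on $(U,\cdot)$ such that $x\sim y$
implies $ex=ey$.

\begin{prop}
Let $\vrp:R\to U$ be a cover with $U=\vrp(R)\cup M$, e.g.,
$\vrp=\vrp_v$. Then $\vrp$ dominates a cover $\psi:R\to V$ iff
$\psi=\al\circ\vrp$ for a semiring homomorphism $\al:U\to V$ fixing
$M$ pointwise. The relations ``$\al(x)=\al(y)$'' arising in this way
are precisely the MFCE-relations on $U$.
\end{prop}

\begin{proof}
The existence of $\al$ clearly implies \eqref{eq:dom}. Conversely, by
\eqref{eq:dom} and \eqref{eq:ghost} the rules $\al(\vrp(a))=\psi(a)$,
$\al(m)=m$ define a multiplicative map with $e\al(x)=ex$. It is
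additive by \eqref{eq:add}, and the associated relation is MFCE.

Given an MFCE-relation $\sim$, let $a\equiv b$ mean that
$\vrp(a)\sim\vrp(b)$, or that $\vrp(a)\sim v(a)$ and
$\vrp(b)\sim v(b)$. This is a congruence, in which $a\equiv0$ iff
$\vrp(a)\sim v(a)$. It obeys A1, and it obeys A2 because it contains
$\theta_\vrp$. So it comes from a cover $\psi\le\vrp$. Then
$\psi(a)=\psi(b)$ iff $\vrp(a)\sim\vrp(b)$, and $\psi(a)=m\in M$ iff
$\vrp(a)\sim m$. Distinct elements of $M$ are never related by $\sim$.
Thus $\sim$ is the relation associated with $\al$.
\end{proof}

Call $v$ \textbf{strong} if $v(a)<v(b)$ implies $v(a+b)=v(b)$. Call a
cover $\vrp$ \textbf{tangible} if $\vrp^{-1}(M)=\gq$, and
\textbf{tangibly additive} if $\vrp(a)+\vrp(b)=\vrp(a+b)$ whenever the
left side is tangible. The covers with both properties are studied in
\cite[\S10]{IKR1}.

\begin{prop}\label{prop:strong}
Assume that $v$ is strong and $M$ is cancellative. Let $\kappa$ be the
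congruence ``$v(a)=v(b)$'', and let $\sigma$ be the congruence
generated by $\gq\times\gq$ and the pairs $(a+b,b)$ with $v(a)<v(b)$.
Then $\sigma\subset\kappa$, and the covers which are tangible and
tangibly additive correspond to the congruences $\theta$ with
$\sigma\subset\theta\subset\kappa$. If $R$ is a field, they are, up to
equivalence, the $\vrp_H$ with $1+c\in H$ whenever $v(c)<1$.
\end{prop}

\begin{proof}
We have $\sigma\subset\kappa$ since $v$ is strong. As $D=\gq$, a
congruence $\theta$ is admissible with $\bar0=\gq$ iff
$\gq\times\gq\subset\theta\subset\kappa$. For a tangible cover $\vrp$,
the sum $\vrp(a)+\vrp(b)$ is tangible iff $v(a)\ne v(b)$. So tangible
additivity means that $a+b\equiv b$ whenever $v(a)<v(b)$. Over a
field, divide this relation by $b$.
\end{proof}

\begin{remark}\normalfont
The supertropical form of Kapranov's Lemma \cite[Theorem~9.11]{IKR1}
does not depend on the structure of $\Cov(v)$. We include the
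argument, for which we claim no simplification.

Let $\vrp$ be tangibly additive, let $a_1,\dots,a_n\in R$, and put
$s:=\sum\vrp(a_i)$. Then
$$s=\vrp\Big(\sum a_i\Big)+g\qquad\text{for some } g\in M.$$
Indeed, if $s\in M$, then $s=\max v(a_i)\ge v(\sum a_i)$, and $g=s$
will do. Otherwise $s=\vrp(a_j)$ for some $j$, and the sum $b$ of the
other $a_i$ has $v(b)<v(a_j)$. Then
$s=\vrp(a_j)+\vrp(b)=\vrp(a_j+b)$, and $g=0$ will do.

Taking for the $a_i$ the terms of a polynomial $f$ evaluated at a
point gives the cited theorem. At a zero of $f$ we get $s\in M$. If
$\vrp$ is also tangible, then $\max v(a_i)$ must be $0$ or be attained
twice, which is Kapranov's Lemma. Proposition~\ref{prop:strong}
provides such a cover whenever $v$ is strong and $M$ is cancellative.
\end{remark}

\end{document}
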